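\documentclass[aps,pra,amsmath,amssymb,nofootinbib,onecolumn]{revtex4-2}
\usepackage[colorlinks]{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\begin{document}

\title{One-photon-interference quantum secure direct communication with undisclosed amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One-photon-interference quantum secure direct communication (OPI-QSDC) delivers confidential messages through an untrusted relay using only laser pulses. Dark counts limit its range, which was reported as 443.5 km. We propose a protocol for the same lasers, relay and detectors in which the users never disclose their coding amplitudes, and derive each raw bit from a product of complex scores over many pulses. We prove that it is secure against general attacks and that its secrecy rate is positive whenever a simple entanglement inequality holds. With the original device parameters, the rate is positive up to 549 km with one-click events and up to 556 km with two-click events. On the same link, advantage distillation of any block length fails beyond 501 km for binary phase coding. Even ideal single-photon six-state coding with public bases fails beyond 541 km, whatever classical processing is used. The gain is in range: the rates we construct at the new distances are extremely small.
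\end{abstract}

\maketitle

\section{Introduction}
Quantum key distribution (QKD)~\cite{BB84} and quantum secure direct communication (QSDC)~\cite{LL} base secrecy on quantum mechanics. Their measurement-device-independent (MDI) versions~\cite{MDI} leave all detection to an untrusted relay. With single-photon interference at that relay, twin-field QKD~\cite{TF,PM,SNS} exceeds the repeaterless Pirandola--Laurenza--Ottaviani--Banchi (PLOB) bound~\cite{PLOB}. Li \emph{et al.} brought this technique to QSDC with the OPI-QSDC protocol, and reported a maximum distance of 443.5 km~\cite{OPI}. Mixed-encoding and high-dimensional variants followed~\cite{OPI2}.

Dark counts set the range of all these schemes, and two tools are known to extend it. Lin and L\"utkenhaus showed that coherent test states determine the relay's measurement completely~\cite{Lin}. Advantage distillation with repetition codes~\cite{Maurer,Bae} tolerates more noise, and has been applied to twin-field and mode-pairing QKD~\cite{AD}. Twin-field protocols with Gaussian modulation have also appeared recently~\cite{CV}.

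However, this approach has a limit. For six-state data with announced bases, no classical processing yields secrecy above the advantage-distillation threshold of $27.64\%$~\cite{SBE,MS,Shi}. The known way past that threshold requires both users to apply joint quantum operations to several signals~\cite{Sun,Shi}, which OPI-QSDC is designed to avoid.

In this paper we pass the corresponding distance with coherent states and classical processing alone. Each user keeps the amplitude of every coding pulse secret and assigns it a complex score. The scores are chosen so that their correlation is slightly larger than the part that the eavesdropper can predict. Multiplying the scores of $n$ pulses raises this ratio to the $n$th power, after which a repetition code succeeds.

The product of scores is a classical substitute for the quantum parity checks of Refs.~\cite{Sun,Shi}, which are the closest earlier work. It resembles Mermin's expansion of a many-body coherence in local observables~\cite{Mermin}. The condition we obtain has the form of the Hillery--Zubairy entanglement criterion~\cite{HZ}. A link between two-qubit entanglement and classically distilled secrecy was known for individual attacks~\cite{AMG}. Our test follows Ref.~\cite{Lin}, our repetition step follows Refs.~\cite{Maurer,TLR,GGK}, and our treatment of general attacks follows Refs.~\cite{CKR,FR}. The new elements are the scores, the criterion of Theorem 2, and the distances of Theorem 3.

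Section~\ref{sec:protocol} lists the steps of the protocol and Sec.~\ref{sec:security} states its security. Section~\ref{sec:performance} evaluates its range, and Sec.~\ref{sec:conclusion} concludes. The proofs are in the appendices. All our numbers come from closed formulas, without simulation.

\section{Details of protocol}\label{sec:protocol}
As in Ref.~\cite{OPI}, Alice and Bob have trusted phase-locked lasers and an authenticated public channel. Charlie, midway between them, has a 50:50 beam splitter and threshold detectors $\rm D_0$ and $\rm D_1$. The eavesdropper Eve may control the fibers and Charlie. The users fix one click pattern in advance, for example ``only $\rm D_0$ clicks'', and call it the \emph{selected event}. They also fix amplitudes $\alpha,\beta$, polynomials $P_A,P_B$, numbers $\nu,t>0$, a phase $\theta\in\{1,-i\}$, integers $n,b$, and a finite grid of amplitudes. Appendix~\ref{app:distill} shows how to choose them.

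\textbf{Step 1: mode preparation.} In each of $N$ rounds, each user independently chooses the test mode with a small probability $p$, and the coding mode otherwise.

Coding mode: Alice draws a centered circular complex Gaussian number $\xi$ with $\E|\xi|^2=\nu$. She sends the coherent state whose amplitude is the grid point nearest to $\alpha+\xi$, and records the score
\begin{equation}\label{eq:score}
g_A=P_A\big((1+1/\nu)\,\xi^*\big).
\end{equation}
Bob does the same with $\beta$ and $P_B$, and records $g_B$.

Test mode: the user sends a coherent state chosen uniformly from a finite test set.

\textbf{Step 2: measurement.} Charlie interferes the pulses and announces the rounds in which the selected event occurred.

\textbf{Step 3: mode matching.} The users reorder the rounds by a public random permutation and announce their modes. They retain the rounds in which both used the coding mode and the selected event occurred. The amplitudes of these rounds are never announced.

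\textbf{Step 4: parameter estimation.} The users announce the amplitudes of the rounds in which both used the test mode. For each pair of test states they compute the fraction of all $N$ rounds that had this pair and the selected event. They abort if any fraction differs from its expected value by more than a tolerance $\Delta$.

\textbf{Step 5: distillation.} The retained rounds are divided into groups of $n$. For each group the users compute
\begin{equation}\label{eq:product}
\phi_A=\Big[\operatorname{Re}\Big(\theta\prod_{i=1}^n g_{A,i}\Big)\Big]_t,\qquad
\phi_B=\Big[\operatorname{Re}\Big(\theta^*\prod_{i=1}^n g_{B,i}\Big)\Big]_t,
\end{equation}
where $[\,\cdot\,]_t$ clips to the interval $[-t,t]$. Alice privately draws $x=\pm1$ with probability $\frac12[1+x\phi_A/(2t)]$. Bob draws $y$ from $\phi_B$ in the same way.

These bits are divided into blocks of $b$. Alice announces the pattern $T=(x_1x_j)_{j=1}^b$ and Bob announces $(y_1y_j)_{j=1}^b$. They keep a block if the patterns agree and lie in a fixed set $\mathcal T$, and they set $K_A=x_1$, $K_B=y_1$. Unless stated otherwise, $b$ is even and $\mathcal T$ consists of the balanced patterns, which have equally many entries of each sign. The users take the first $m$ kept blocks, and abort if there are fewer.

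\textbf{Step 6: encoding and decoding.} Alice sends an error-correction syndrome and a verification hash of her $m$ bits, and the users abort if verification fails. Both compress their strings to an $\ell$-bit string $S$ by two-universal hashing. To transmit $M\in\{0,1\}^\ell$, Alice announces the mask $L=M\oplus S$, from which Bob recovers $M$.

The pulses are independent of the message until the mask is released. The same holds in Ref.~\cite{OPI}, which uses the masking method of Ref.~\cite{INCUM}. A masked protocol amounts to key agreement followed by a one-time pad, so we compare our results with QKD as well as with QSDC.

\section{Security analysis}\label{sec:security}
Let $F$, with $0\le F\le 1$, be the measurement operator of the selected event for the honest link. It acts on the two emitted modes and includes all loss and noise. It fixes the expected values in Step 4, and we do not assume that Charlie implements it. Let $Q$ be the probability of the event when both users are in the coding mode.

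Let $\rho_x$ be the state of Alice's $n$ pulses in a group, weighted by the probability that she draws the bit $x$, and define $\sigma_y$ for Bob likewise. If Eve implements $F$ and keeps everything, her unnormalized state for a retained group is, up to an isometry,
\begin{equation}\label{eq:omega}
\omega_{xy}=Q^{-n}\,\sqrt F^{\,\otimes n}(\rho_x\otimes\sigma_y)\sqrt F^{\,\otimes n}.
\end{equation}
These operators determine the probability $P_{\rm keep}$ of keeping a block. They also determine the error rate $e_b$ and Eve's conditional entropy $H(K_A|ET)$ for a kept block. We write $h$ for the binary entropy and $f\ge1$ for the inefficiency of error correction.

\textbf{Theorem 1.} \emph{Take any finite coding alphabets and any local randomized rules that turn $n$ amplitudes into a bit. For every positive $R'$ below
\begin{equation}\label{eq:rate}
R=\frac{Q\,P_{\rm keep}}{nb}\,\big[H(K_A|ET)-f h(e_b)\big],
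\end{equation}
there are finite test sets, constants $p,\Delta$, and $\epsilon_N\to0$ such that the protocol transmits $\ell=\lfloor R'N\rfloor$ bits with the following guarantees. The honest link causes an abort with probability at most $\epsilon_N$. Under any attack, Bob accepts a wrong message with probability at most $\epsilon_N$. Under any attack, the joint state of the message and Eve's systems is $\epsilon_N$-close in trace distance to the state in which $L$ is replaced by an independent uniform string.}

The proof is in Appendix~\ref{app:security}. To bound Eq.~(\ref{eq:rate}), put $P_{xy}=\Tr\omega_{xy}$ and
\begin{equation}
P_c=\sqrt{P_{++}P_{--}},\qquad P_w=\sqrt{P_{+-}P_{-+}},\qquad
\mathcal B=\big\|\sqrt{\omega_{++}}\sqrt{\omega_{--}}\big\|_1 .
\end{equation}
Appendix~\ref{app:distill} shows that $P_{\rm keep}=2|\mathcal T|(P_c^b+P_w^b)$, that $e_b=P_w^b/(P_c^b+P_w^b)$, and that
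\begin{equation}\label{eq:lower}
R\ge\frac{Q\,P_{\rm keep}}{nb}\left[\frac{1-e_b}{2\ln2}\Big(\frac{\mathcal B}{P_c}\Big)^{2b}-f h(e_b)\right].
\end{equation}
This is positive for large $b$ if $\mathcal B^2>P_cP_w$. Our main result gives a condition on a single round under which the product of scores achieves this.

\textbf{Theorem 2.} \emph{Suppose that there are coherent states $\ket\alpha,\ket\beta$ and arbitrary single-mode vectors $\ket u,\ket v$ with
\begin{equation}\label{eq:criterion}
|\bra{\alpha,\beta}F\ket{u,v}|^2>\bra{u,\beta}F\ket{u,\beta}\,\bra{\alpha,v}F\ket{\alpha,v}.
\end{equation}
Then, for every $f\ge1$, the protocol has a choice of finite parameters for which $R>0$.}

The proof is in Appendix~\ref{app:distill}. The vectors $\ket u$ and $\ket v$ may be nonclassical, because they are never prepared. They only determine the polynomials in Eq.~(\ref{eq:score}).

\section{Performance analysis}\label{sec:performance}
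We use the channel model and parameters of Ref.~\cite{OPI}: attenuation 0.2 dB/km, detector efficiency $15\%$, dark count probability $p_d=8\times10^{-8}$, and $f=1.2$. For a total distance of $d$ km, each arm has transmittance $\eta=0.15\times10^{-d/100}$, including the detector. With $\hat a,\hat b$ the emitted modes, the no-click operator of ${\rm D}_k$ is
\begin{equation}\label{eq:model}
N_k=(1-p_d)(1-\eta)^{\hat n_k},\qquad \hat n_{0,1}=\tfrac12(\hat a\pm \hat b)^\dagger(\hat a\pm \hat b).
\end{equation}
Reference~\cite{OPI} models misalignment as a fixed phase offset. Such an offset does not affect Eq.~(\ref{eq:criterion}), since it can be absorbed into $\beta$ and $v$. We also treat a harsher model in which each photon leaves by the wrong port with probability $e_m$.

\textbf{Theorem 3.} \emph{For $0<p_d\le8\times10^{-8}$, the protocol has a positive secrecy rate against general attacks in each of the following cases:}

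(i) \emph{$\eta\ge6.06\,p_d$, when the selected event is ``only $\rm D_0$ clicks'';}

(ii) \emph{$\eta\ge5.16\,p_d$, when the selected event is ``both detectors click'';}

(iii) \emph{$\eta\ge6.44\,p_d$, when the selected event is ``only $\rm D_0$ clicks'' and $e_m=1.5\%$.}

\noindent\emph{For the parameters above, these cases cover all distances up to 549 km, 556 km and 546 km, respectively.}

Appendix~\ref{app:performance} proves this for the exact detector operators. Case (ii) uses events that the original protocol discards.

\subsection{Comparison with other protocols}
Published distances refer to different devices and to security proofs of different tightness. We therefore bound what the main existing methods could achieve on this link, granting them exact knowledge of the channel, ideal error correction and unlimited block lengths. Table~\ref{tab} gives the results, which are derived in Appendix~\ref{app:benchmarks}.

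\begin{table}[h]
\caption{\label{tab}Range of positive secrecy rate for the device parameters of Ref.~\cite{OPI}. Rows 2--4 are limits on the named methods, computed to leading order in $\eta$ and $p_d$.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Method & $\eta/p_d$ & Distance (km)\\ \hline
OPI-QSDC, as reported~\cite{OPI} & 69 & 443.5\\
Binary phase coding~\cite{OPI,PM,Lin} with repetition codes & $>18.4$ & $<501$\\
Sending-or-not-sending~\cite{SNS} with odd-parity pairing and repetition codes & $>17$ & $<505$\\
Ideal single photons, six states, public bases, any classical processing & $>7.34$ & $<541$\\
\textbf{This work, one-click events} & \textbf{6.06} & \textbf{549}\\
\textbf{This work, two-click events} & \textbf{5.16} & \textbf{556}\\
Any sources and any processing with this untrusted relay & $>1$ & $<628$
\end{tabular}
\end{ruledtabular}
\end{table}

The tolerable ratio of dark counts to transmittance is 13 times that of Ref.~\cite{OPI}. It is more than three times what repetition codes can give the two standard twin-field encodings. The fourth row is the single-photon idealization of time-bin MDI and mode-pairing protocols.

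Passing the fourth row does not contradict Refs.~\cite{SBE,MS,Shi}, whose converses assume that Eve learns the bases. That assumption is essential. If the six states of the fourth row are used with undisclosed bases, our method gives a positive rate at every error rate below $1/3$ (Appendix~\ref{app:benchmarks}).

Nothing is lost at shorter distances. Theorem 1 also covers the alphabet $\pm\sqrt\mu$ with $n=1$, and for $b=1$ it gives the full-tomography rate of Ref.~\cite{Lin}. With $b=3$ and $\mu\approx0.084$, Eq.~(\ref{eq:lower}) gives about $2.2\times10^{-9}$ bits per round at 450 km from $\rm D_0$ alone. The PLOB bound there is $1.4\times10^{-9}$. This regime uses only known ingredients.

\subsection{Effect of light intensity and dark counts}
Put $s=\eta/(2p_d)$ and take $\alpha=\beta$ real. For one-click events and small $p_d$, Eq.~(\ref{eq:criterion}) can be satisfied when
\begin{equation}\label{eq:W}
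\E[W]\;\E[1/W]>2,\qquad W=1+s\Big(k+\frac{\lambda e_m}{1-e_m}\Big),
\end{equation}
where $k$ is Poisson distributed with mean $\lambda=4(1-e_m)^2\alpha^2$. Loss and dark counts enter only through $s$, so a tenfold reduction of $p_d$ adds 100 km. The left side tends to 1 for very weak and for very bright pulses. We use the intensity $\alpha^2\approx0.31$ for one-click events and $0.7$ for two-click events, compared with $0.046$ in Ref.~\cite{OPI}.

The added range has a high price in rate. At the distances of Theorem 3, our construction multiplies hundreds of scores or more, draws bits with a very small bias, and needs very long blocks. The rate is a positive constant independent of $N$, but it is far too small for practical use, and we have not optimized it.

\section{Conclusions}\label{sec:conclusion}
We have extended the range of OPI-QSDC from 443.5 km to 556 km with the same lasers, relay and detectors, with security against general attacks. This exceeds the limits of advantage distillation for the standard twin-field encodings. It also exceeds the limit of all classical processing for six-state single-photon data with public bases. The gain comes from keeping the amplitudes secret and multiplying complex scores before any bit is formed.

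Two questions remain open. One is the exact maximum distance, which lies between 556 km and 628 km. The other is whether products of a few scores can give useful rates in part of the new range.

\appendix

\section{Details of security analysis}\label{app:security}
We prove Theorem 1. Logarithms are to base 2. We use four published results on finite-dimensional systems.

(a) \emph{De Finetti reduction} (Ref.~\cite{FR}, Lemma 3.1). For a state $\sigma_D$ and a system $D'$ with $\dim D'\ge\dim D$, there is a probability measure on purifications $\psi_{DD'}$ of $\sigma_D$ with the following property. Every permutation-invariant purification $\Psi$ of $\sigma_D^{\otimes N}$ on $(DD')^N$ obeys $\Psi\le g\int\psi^{\otimes N}d\psi$, with $g=(N+1)^{(\dim D')^2-1}$.

(b) \emph{Equipartition}~\cite{TCR}. For $m$ copies of a state of a classical bit $K$ and a system $E$, and $m\ge\frac85\log(2/\epsilon^2)$, one has $H_{\min}^\epsilon\ge mH(K|E)-O(\sqrt{m\log(2/\epsilon^2)})$, with an absolute constant.

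(c) \emph{Smoothing}~\cite{DR,TCR}. If a subnormalized state obeys $\rho\le\Lambda+\Gamma$ with $\Lambda,\Gamma\ge0$, then some subnormalized $\tilde\rho\le\Lambda$ lies within purified distance $\sqrt{2\Tr\Gamma}$ of $\rho$.

(d) \emph{Leftover hashing}~\cite{LHL}. Two-universal hashing to $\ell$ bits gives a string within trace distance $2\epsilon+2^{(\ell-H_{\min}^\epsilon)/2}$ of a uniform string independent of the side information.

Fix a small $\delta>0$, write $H_*$ for the entropy in Eq.~(\ref{eq:rate}), and set $m=\lfloor(1-\delta)(1-p)^2NQP_{\rm keep}/(nb)\rfloor$.

\emph{Entanglement-based protocol.} Let $i$ label Alice's mode and amplitude, with probability $\pi_i$. She may equivalently prepare $\sum_i\sqrt{\pi_i}\ket i_A\ket{\alpha_i}$ and measure $A$ later. The unrounded $\xi$ can then be drawn privately given $i$. Bob does the same. The registers $AB$ are finite dimensional, and their state $\sigma_{AB}^{\otimes N}$ is unaffected by Eve. Let $C$ be Charlie's one-bit announcement.

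Consider any single-round state of $ABC$ with marginal $\sigma_{AB}$. Its component on the selected event is at most $\sigma_{AB}$, so it is produced by some operator $0\le F'\le1$ on the emitted modes. If Eve holds the purification, her vectors for the coding amplitudes have the Gram matrix $\bra{\alpha_{i'},\beta_{j'}}F'\ket{\alpha_i,\beta_j}$. These vectors can be taken to be the columns of the square root of that matrix. Hence $H(K_A|ET)$ is a continuous function of the matrix near its honest value.

\emph{Choice of test states.} A bounded operator whose expectation vanishes in every coherent state is zero, by analyticity. By the Hahn--Banach theorem, finite linear combinations of coherent-state projectors are therefore dense in the trace class. Approximate each of the finitely many coding operators $\ket{\alpha_i}\bra{\alpha_{i'}}$ and $\ket{\beta_j}\bra{\beta_{j'}}$ in this way, and use the states that occur as test states.

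Since $\|F'\|\le1$, each Gram entry then equals a fixed linear combination of test probabilities, up to an arbitrarily small error that is uniform in $F'$. We can thus choose the test sets and $\Delta$ so that $H(K_A|ET)\ge H_*-\delta$ whenever all test probabilities are within $2\Delta$ of their honest values.

\emph{Independent rounds.} Let $\mathcal P$ be the trace-nonincreasing map that performs Steps 3--5 after the permutation. It outputs Alice's $m$ bits $\mathbf K$ and the public data if there is no abort. Let $\psi$ be a pure state of $ABCE$ with marginal $\sigma_{AB}$, and put $\epsilon=2^{-\sqrt N}$. We claim that, for large $N$ and uniformly in $\psi$,
\begin{equation}\label{eq:iid}
\mathcal P(\psi^{\otimes N})\le2^{-k_N}\,1_{\mathbf K}\otimes\tau_\psi+\Gamma_\psi,\qquad k_N=m(H_*-\delta)-O(N^{3/4}),
\end{equation}
with $\tau_\psi,\Gamma_\psi\ge0$, $\Tr\tau_\psi\le1$ and $\Tr\Gamma_\psi\le\epsilon$.

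If some test probability is off by more than $2\Delta$, Hoeffding's inequality bounds the trace of the left side by $e^{-2N\Delta^2}\le\epsilon$, and the claim follows. Otherwise, condition on all public data except the patterns of the kept blocks. These data determine whether the users abort. Given them, the first $m$ kept blocks are independent and identically distributed, and independent of everything else. Apply (b), and let $\Gamma$ be the positive part of the difference between the state and its smoothed version. Averaging over the public data gives Eq.~(\ref{eq:iid}).

\emph{General attacks.} After the random permutation, the state of $(ABC)^N$ is permutation invariant. It has a permutation-invariant purification $\Psi$ on $(ABCE)^N$ with $E\cong ABC$. Eve's actual information, including the permutation, can be produced from $E^N$ by a channel. By (a), with $D=AB$ and $D'=CE$, and by Eq.~(\ref{eq:iid}),
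\begin{equation}
\mathcal P(\Psi)\le g\,2^{-k_N}\,1_{\mathbf K}\otimes\tau+g\Gamma,\qquad \Tr\tau\le1,\quad \Tr\Gamma\le\epsilon .
\end{equation}

The syndrome and verification hash occupy $l=\lceil m(fh(e_b)+\delta)\rceil+\lceil\sqrt N\rceil$ bits. Appending them multiplies the bound on $\Tr\tau$ by at most $2^l$. Restricting to successful verification only lowers the left side. By (c), the min-entropy of $\mathbf K$ with smoothing $\sqrt{2g\epsilon}$ is at least $k_N-\log g-l$. By (d), for $\ell\le k_N-\log g-l-\sqrt N$ the string $S$ is uniform and secret up to the error $2\sqrt{2g\epsilon}+2^{-\sqrt N/2}$. This error tends to zero because $g$ is polynomial in $N$.

Nothing the users do before announcing $L$ depends on $M$, so $M$ may be counted among Eve's systems in this argument. The statement about $L=M\oplus S$ follows. Verification accepts unequal strings with probability at most $2^{-\sqrt N}$. On the honest link the abort probability vanishes, by the law of large numbers and the Slepian--Wolf theorem. Finally, the allowed $\ell/N$ approaches Eq.~(\ref{eq:rate}) as $N\to\infty$ and $p,\delta\to0$. This proves Theorem 1.

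\section{Details of distillation}\label{app:distill}
\subsection{Repetition step}
Fix a balanced pattern $T$. The event $K_A=K_B=k$ leaves Eve with the operator $\bigotimes_j\omega_{kT_j,kT_j}$, of trace $P_c^b$. Each of the two events with $K_A\ne K_B$ has probability $P_w^b$. This gives $P_{\rm keep}$ and $e_b$. If $P_{++}=P_{--}$ and $P_{+-}=P_{-+}$, the same holds for every pattern.

By multiplicativity, Eve's two normalized states for $K_A=K_B$ have root fidelity $\gamma=(\mathcal B/P_c)^b$. Telling her whether $K_A=K_B$, and giving her purifications with overlap $\gamma$, can only reduce her uncertainty. Hence
\begin{equation}
H(K_A|ET)\ge(1-e_b)\Big[1-h\Big(\frac{1-\gamma}2\Big)\Big]\ge\frac{(1-e_b)\gamma^2}{2\ln2},
\end{equation}
which proves Eq.~(\ref{eq:lower}). If $\mathcal B^2>P_cP_w$, then $P_w/P_c<(\mathcal B/P_c)^2\le1$. Thus $h(e_b)=O(b(P_w/P_c)^b)=o(\gamma^2)$, and $R>0$ for large even $b$.

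To prove Theorem 2 it remains to achieve $\mathcal B^2>P_cP_w$. We first do this with unrounded amplitudes.

\subsection{Scores}
Since $F$ is bounded and Eq.~(\ref{eq:criterion}) is strict, we may assume that $\ket u=X\ket\alpha$ and $\ket v=Y\ket\beta$, where $X=P_A(\hat a^\dagger-\alpha^*)$ and $Y=P_B(\hat b^\dagger-\beta^*)$ are polynomials. Indeed, such vectors are the finite combinations of displaced number states, which are dense.

Let $\rho=\E\,\proj{\alpha+\xi}$ be Alice's average state and let $\sigma$ be Bob's. The score satisfies
\begin{equation}\label{eq:identity}
\E\big[g_A\,\proj{\alpha+\xi}\big]=X\rho .
\end{equation}
To see this, displace to $\alpha=0$. Then $\rho$ is thermal, $\rho\propto q^{\hat a^\dagger\hat a}$ with $q=\nu/(1+\nu)$, so that
$\hat a^{\dagger k}\rho=q^{-k}\rho\,\hat a^{\dagger k}=\E[(\xi^*/q)^k\proj\xi]$.
The same identity holds for Bob with $Y\sigma$.

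From now on, expectations are conditioned on the selected event, which has probability $Q=\Tr F(\rho\otimes\sigma)$. Define
\begin{equation}
c=\E[g_Ag_B]=\frac{\Tr F(X\rho\otimes Y\sigma)}{Q},\quad
J_A=\frac{\Tr F(X\rho X^\dagger\otimes\sigma)}{Q},\quad
J_B=\frac{\Tr F(\rho\otimes Y\sigma Y^\dagger)}{Q}.
\end{equation}
As $\nu\to0$, $X\rho\to\ket u\bra\alpha$ and $X\rho X^\dagger\to\proj u$ in trace norm. This holds because the thermal weights decay as $q^k$, while the norm of $X$ on the $k$th displaced number state grows polynomially in $k$. The three numerators therefore tend to the three matrix elements in Eq.~(\ref{eq:criterion}). Moreover $Q$ tends to $\bra{\alpha,\beta}F\ket{\alpha,\beta}$, which is positive because Eq.~(\ref{eq:criterion}) implies $F\ket{\alpha,\beta}\ne0$.

Fix $\nu>0$ small enough that $|c|^2>J_AJ_B$. After multiplying the two polynomials by constants, we have $c=1$ and $J_A,J_B\le J$ for some $J<1$.

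\subsection{Products of scores}
Let $\Phi_A=\prod_{i=1}^n g_{A,i}$ and $\Phi_B=\prod_{i=1}^n g_{B,i}$. The retained rounds are independent, so $\E[\Phi_A\Phi_B]=1$.

Let Eve apply any finite measurement $\{M_z\}$ jointly to her systems for the $n$ rounds, with outcome $Z$. Put $G_z=Q^{-n}\sqrt F^{\otimes n}M_z\sqrt F^{\otimes n}$, $\Omega=(\rho\otimes\sigma)^{\otimes n}$ and $\mathbf X=(X\otimes1)^{\otimes n}$. Then $\Pr(z)=\Tr G_z\Omega$, and Eq.~(\ref{eq:identity}) gives $\Pr(z)\,\E[\Phi_A|z]=\Tr G_z\mathbf X\Omega$. The Cauchy--Schwarz inequality yields
\begin{equation}
|\Tr G_z\mathbf X\Omega|^2\le\Tr(G_z\mathbf X\Omega\mathbf X^\dagger)\,\Tr(G_z\Omega).
\end{equation}
Divide by $\Pr(z)$ and sum over $z$, using $\sum_zG_z=(F/Q)^{\otimes n}$. With the same argument for Bob, we obtain
\begin{equation}\label{eq:key}
\E\big|\E[\Phi_A|Z]\big|^2\le J^n,\qquad \E\big|\E[\Phi_B|Z]\big|^2\le J^n .
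\end{equation}
The users' correlation stays equal to 1, while the part that Eve can predict decays exponentially.

Choose $n$ with $J^n\le1/64$. Since
$1=\E[\operatorname{Re}\Phi_A\operatorname{Re}\Phi_B]-\E[\operatorname{Im}\Phi_A\operatorname{Im}\Phi_B]$,
one choice of $\theta\in\{1,-i\}$ gives $\E[\operatorname{Re}(\theta\Phi_A)\operatorname{Re}(\theta^*\Phi_B)]\ge1/2$.

These variables are polynomials in Gaussian variables, and conditioning multiplies the density by at most $Q^{-n}$. They are therefore square integrable, and their clipped versions converge to them in $L^2$ as $t\to\infty$. Conditional expectation is a contraction in $L^2$. We can thus fix $t$ so that, for every measurement,
\begin{equation}\label{eq:clipped}
\kappa:=\E[\phi_A\phi_B]\ge\tfrac13,\qquad
\big\|\E[\phi_A|Z]\big\|_2\le\tfrac14,\qquad \big\|\E[\phi_B|Z]\big\|_2\le\tfrac14 .
\end{equation}

\subsection{Bits and rounding}
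Put $\varepsilon=1/(2t)$, $U_z=1+\varepsilon^2\E[\phi_A\phi_B|z]$ and $V_z=\varepsilon\,\E[\phi_A+\phi_B|z]$. Then $\Pr(x=y=\pm1,z)=\frac14\Pr(z)(U_z\pm V_z)$. We have $U_z\ge3/4$ and $|V_z|\le U_z$, and Eq.~(\ref{eq:clipped}) gives $\E V_Z^2\le\varepsilon^2/4$. Using $\sqrt{U^2-V^2}\ge U-V^2/U$, we find for every measurement
\begin{equation}\label{eq:bhat}
\sum_z\sqrt{\Pr(+,+,z)\Pr(-,-,z)}\ge\frac14\Big(1+\varepsilon^2\kappa-\frac{\varepsilon^2}3\Big)\ge\frac14 .
\end{equation}
On the other hand, the arithmetic--geometric mean inequality gives $P_c\le(1+\varepsilon^2\kappa)/4$ and $P_w\le(1-\varepsilon^2\kappa)/4$. Hence
\begin{equation}\label{eq:gap}
P_cP_w\le\tfrac1{16}(1-\varepsilon^4/9)<\tfrac1{16}.
\end{equation}

Now round the emitted amplitudes to a finite grid. As the grid becomes finer and wider, the four operators $\omega_{xy}$ converge in trace norm to their unrounded values, by dominated convergence. If they are within $\delta'$ of these values, the left side of Eq.~(\ref{eq:bhat}) changes by at most $2\sqrt{\delta'}$ for every measurement.

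The rounded operators have finite rank, so their root fidelity is the minimum of that sum over finite measurements~\cite{FC}. Thus $\mathcal B\ge1/4-2\sqrt{\delta'}$. Together with Eq.~(\ref{eq:gap}), this gives $\mathcal B^2>P_cP_w$ for a suitable finite grid, and proves Theorem 2.

\section{Derivation details of the parameterized protocol}\label{app:performance}
We prove Theorem 3. Charlie can attenuate both inputs, so it suffices to treat one value of $s=\eta/(2p_d)$ in each case. We first work with the leading-order operator $G$ and then bound the remainder.

\subsection{Choice of $u$ and $v$}
Let $G\ge1$ be a normally ordered polynomial in which no monomial contains both annihilation operators $\hat a$ and $\hat b$. Put $G_A=\bra\beta G\ket\beta$, $G_B=\bra\alpha G\ket\alpha$ and $w=\bra{\alpha,\beta}G\ket{\alpha,\beta}$. Checking each monomial gives
\begin{equation}\label{eq:additive}
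\bra{\alpha,\beta}G\ket{u,v}=\bra\alpha G_A\ket u\langle\beta|v\rangle+\langle\alpha|u\rangle\bra\beta G_B\ket v-w\langle\alpha|u\rangle\langle\beta|v\rangle .
\end{equation}
For a trial vector $u'$, let $r=|\langle\alpha|u'\rangle|^2/\bra{u'}G_A\ket{u'}$, and suppose that $wr>1$. Write $\ket{u'}=\ket u+\chi\ket\alpha$ with $\bra\alpha G_A\ket u=0$, and put $j_A=\bra uG_A\ket u$. Then $\bra{u'}G_A\ket{u'}=j_A+w|\chi|^2$, and the Cauchy--Schwarz inequality gives $r\le|\langle\alpha|u\rangle|^2/j_A+1/w$.

In the cases below, Bob's side is unitarily equivalent to Alice's, so the same construction gives $v$ and $j_B$. The first two terms of Eq.~(\ref{eq:additive}) vanish, and
\begin{equation}\label{eq:wr}
|\bra{\alpha,\beta}G\ket{u,v}|\ge(wr-1)\sqrt{j_Aj_B}.
\end{equation}
Thus $G$ satisfies Eq.~(\ref{eq:criterion}) if $wr>2$.

\subsection{Exact detectors}
With misalignment, $N_0=(1-p_d)[1-\eta(1-e_m)]^{\hat n_0}(1-\eta e_m)^{\hat n_1}$, and $N_1$ has $\hat n_0$ and $\hat n_1$ exchanged. Put $x_0=p_d+\eta[(1-e_m)\hat n_0+e_m\hat n_1]$, and define $x_1$ by the same exchange. All these operators commute, and $x_k-x_k^2/2\le1-N_k\le x_k$.

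For one-click events, $F=(1-N_0)N_1$, and we take $G=x_0/p_d$ and $j=1$. For two-click events, $F=(1-N_0)(1-N_1)$, and we take $G=x_0x_1/p_d^2$ and $j=2$. The difference $p_d^jG-F$ is nonnegative. It is at most $x_0^2/2+x_0x_1$ in the first case and $x_0x_1(x_0+x_1)/2$ in the second. In both cases,
\begin{equation}
0\le D:=G-p_d^{-j}F\le\tfrac32\,p_d\,[1+2s(\hat n_0+\hat n_1)]^3 .
\end{equation}

Below, $2s\le7$, and the total photon number $k$ of $\ket{\alpha,\beta}$ is Poisson distributed with mean at most 1.4. Hence $\E(1+k)^6<48^2$ and $\|D\ket{\alpha,\beta}\|\le\frac32p_d\times7^3\times48<0.002$. Since $G\ge1$, we have $\|u\|^2\le j_A$ and $\|v\|^2\le j_B$.

Replacing $G$ by $p_d^{-j}F$ therefore lowers the left side of Eq.~(\ref{eq:wr}) by less than $0.002\sqrt{j_Aj_B}$, and it does not increase $j_A$ or $j_B$. The exact operator $F$ thus satisfies Eq.~(\ref{eq:criterion}) whenever
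\begin{equation}\label{eq:margin}
wr>2.002 .
\end{equation}

\subsection{One-click events}
With $V=1-2e_m$, we have $G=1+s[\hat a^\dagger\hat a+\hat b^\dagger\hat b+V(\hat a^\dagger\hat b+\hat b^\dagger\hat a)]$. For real $\alpha=\beta$,
\begin{equation}
G_A=1+s(1-V^2)\alpha^2+s(\hat a+V\alpha)^\dagger(\hat a+V\alpha).
\end{equation}
In the state $\ket\alpha$, this observable is distributed as $W$ in Eq.~(\ref{eq:W}). The choice $\ket{u'}=G_A^{-1}\ket\alpha$ gives $w=\E[W]$ and $r=\E[1/W]$, which proves Eq.~(\ref{eq:W}).

For $e_m=0$, $s=3.03$ and $\lambda=1.25$, the terms $k\le5$ give
\begin{equation}
wr>4.7875\,e^{-1.25}\,(1+0.3101+0.1106+0.0322+0.0077+0.0015)>2.005 .
\end{equation}
This proves (i). For $e_m>0$, the product $wr$ has the same form with $1/s$ replaced by $1/s+\lambda e_m/(1-e_m)$. For $e_m=0.015$, this equals $1/3.03$ at $s=3.215\ldots<3.22$, which proves (iii).

\subsection{Two-click events}
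For $e_m=0$,
\begin{equation}
G=(1+2s\hat n_0)(1+2s\hat n_1)=1+2s(\hat a^\dagger\hat a+\hat b^\dagger\hat b)+s^2(\hat a^{\dagger2}-\hat b^{\dagger2})(\hat a^2-\hat b^2).
\end{equation}
Take $\alpha=\sqrt\mu$ and $\beta=i\sqrt\mu$. Then $w=(1+2s\mu)^2$ and
\begin{equation}
G_A=1+2s\mu+2s\,\hat a^\dagger\hat a+s^2(\hat a^{\dagger2}+\mu)(\hat a^2+\mu).
\end{equation}
Bob's side takes the same form after a phase rotation. Let $s=2.58$ and $\mu=0.7$, and choose in the number basis
\begin{equation}
\ket{u'}=140\ket0+72\ket1-15\ket2-9\ket3+3\ket4 .
\end{equation}
The first five diagonal entries of $G_A$ are $7.8736$, $13.0336$, $31.5064$, $63.2920$ and $108.3904$. The entries $(0,2)$, $(1,3)$ and $(2,4)$ are $6.5895$, $11.4133$ and $16.1409$. Hence
\begin{equation}
\bra{u'}G_A\ket{u'}<191200,\qquad |\langle\alpha|u'\rangle|^2>e^{-0.7}(190.96)^2>18100,\qquad w>21.27 .
\end{equation}
So $wr>2.013$, which proves (ii). The three distances follow from $d=100\log_{10}(0.15/\eta)$.

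\section{Formulas for the protocols used in the comparison}\label{app:benchmarks}
Except in the last paragraph, we use the leading-order one-click operator $G=1+s(\hat a+\hat b)^\dagger(\hat a+\hat b)$. Eve implements it and keeps everything. Events at $\rm D_1$ are equivalent, and we drop common factors from $\omega_{xy}$.

\emph{A limit on repetition codes.} We adapt the argument of Ref.~\cite{Bae}. Suppose that
\begin{equation}\label{eq:nokey}
\Tr\sqrt{\omega_{++}}\sqrt{\omega_{--}}\le P_w .
\end{equation}
For a given pattern, let Eve optimally discriminate her two states with $K_A=K_B$. The weight of her errors on those events is at most $(\Tr\sqrt{\omega_{++}}\sqrt{\omega_{--}})^b\le P_w^b$~\cite{Aud}.

In both encodings below, a symmetry fixes these two states and exchanges the two events with $K_A\ne K_B$. For binary phases it is the exchange of the two modes. For sending-or-not-sending with a balanced pattern, it is that exchange combined with a swap of the $+$ and $-$ positions. A symmetric measurement therefore errs on exactly half of the weight $2P_w^b$ of those events. Eve's error rate is then at most $e_b$. Fano's inequality gives $H(K_A|ET)\le h(e_b)$, so Eq.~(\ref{eq:rate}) is nonpositive for every $b$.

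\emph{Binary phase coding.} For amplitudes $\pm\sqrt\mu$, put $z=4s\mu$. Then $P_c=1+z$, $P_w=1$ and $\mathcal B=|z-1|e^{-z/s}$. Eve's states are pure, so Eq.~(\ref{eq:nokey}) reads
\begin{equation}
(z-1)^2/(z+1)\le e^{2z/s}.
\end{equation}
This is clear for $z\le1$. For $z>1$ the natural logarithm of the left side is concave, and its tangent at $z=6.8$ lies below $0.217z$. The inequality thus holds for every intensity when $s\le9.2$, which includes all $d\ge501$ km.

For the example at 450 km, take $s=29.6$, $z=10$, $b=3$ and all patterns. Then $Q=6p_d$, $P_{\rm keep}=1332/1728$, $e_b=1/1332$ and $\mathcal B/P_c=0.584$. Equation~(\ref{eq:lower}) gives the rate quoted in Sec.~\ref{sec:performance}.

\emph{Sending-or-not-sending.} Each user sends vacuum or a phase-randomized pulse of intensity $\mu$, and the bits agree when exactly one of them sends. Eve's two states for agreeing bits overlap only in the sectors with zero and one photon. Equation~(\ref{eq:nokey}) becomes
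\begin{equation}
e^{-\mu}\Big(1+\frac{s^2\mu}{1+s}\Big)\le\sqrt{1+2s\mu}.
\end{equation}
At fixed $s\mu$ the left side increases with $s$. At $s=8.5$, expanding the exponential gives
\begin{equation}
e^{2\mu}(1+17\mu)-(1+7.606\mu)^2\ge\mu\,(3.78-21.9\mu+35.3\mu^2)\ge0 .
\end{equation}
So the rate is nonpositive for every intensity when $s\le8.5$, which includes all $d\ge505$ km.

\emph{Ideal single photons.} Let each user send one photon in two time bins, and select one click in each bin. On the two qubits, $G\otimes G$ acts as $(1+2s)\,1+2s^2\proj{\Psi^+}$, where $\ket{\Psi^+}=(\ket{01}+\ket{10})/\sqrt2$ and $0,1$ label the time bins. The users thus share depolarized six-state data with error rate
\begin{equation}
e=\frac{1+2s}{s^2+4s+2}.
\end{equation}
With public bases, no two-way classical protocol obtains a positive secret rate from such data when $e\ge(5-\sqrt5)/10$~\cite{SBE,MS,Shi}. This holds for $s\le3.67$, which includes all $d\ge541$ km.

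Suppose instead that the bases stay secret. Let Alice send $\ket0$ and Bob send $\ket1$ with probability $1-\nu$, and let each send a uniformly chosen one of the six states otherwise. The six projectors span all $2\times2$ matrices. They therefore serve as test states, and scores obeying the analogue of Eq.~(\ref{eq:identity}) exist for $X=\ket1\bra0$ and $Y=\ket0\bra1$. The rest of the proofs of Theorems 1 and 2 applies unchanged. Equation~(\ref{eq:criterion}) becomes $s^2>1+2s$, which is $e<1/3$.

\emph{A limit on all protocols.} For the mode entering either detector,
\begin{equation}
(1-p_d)(1-\eta)^{\hat n}=\int\frac{d^2\gamma}{\pi}\,\frac{1-p_d}{1-\eta}\,e^{-\eta|\gamma|^2/(1-\eta)}\proj\gamma .
\end{equation}
If $\eta\le p_d$, the weight lies in $[0,1]$. Eve can then heterodyne the two pulses separately, compute the amplitudes at the two ports, and sample Charlie's announcements with exactly the honest statistics. No entanglement is distributed, so no secrecy is possible~\cite{CLL}. This includes all $d\ge628$ km.

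\begin{thebibliography}{99}
\bibitem{BB84} C. H. Bennett and G. Brassard, in \emph{Proc. IEEE Int. Conf. on Computers, Systems and Signal Processing} (1984), p. 175.
\bibitem{LL} G.-L. Long and X.-S. Liu, Phys. Rev. A \textbf{65}, 032302 (2002).
\bibitem{MDI} H.-K. Lo, M. Curty, and B. Qi, Phys. Rev. Lett. \textbf{108}, 130503 (2012); P.-H. Niu \emph{et al.}, Sci. Bull. \textbf{63}, 1345 (2018).
\bibitem{TF} M. Lucamarini, Z. L. Yuan, J. F. Dynes, and A. J. Shields, Nature \textbf{557}, 400 (2018).
\bibitem{PM} X. Ma, P. Zeng, and H. Zhou, Phys. Rev. X \textbf{8}, 031043 (2018); M. Curty, K. Azuma, and H.-K. Lo, npj Quantum Inf. \textbf{5}, 64 (2019).
\bibitem{SNS} X.-B. Wang, Z.-W. Yu, and X.-L. Hu, Phys. Rev. A \textbf{98}, 062323 (2018); H. Xu \emph{et al.}, Phys. Rev. A \textbf{101}, 042330 (2020).
\bibitem{PLOB} S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi, Nat. Commun. \textbf{8}, 15043 (2017).
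\bibitem{OPI} X.-J. Li, M. Wang, X.-B. Pan, Y.-R. Zhang, and G.-L. Long, One-photon-interference quantum secure direct communication, arXiv:2404.02780 (2024).
\bibitem{OPI2} Mixed-encoding one-photon-interference quantum secure direct communication, EPL \textbf{148}, 38001 (2024); Y.-T. Lei, X.-J. Li, X.-B. Pan, Y.-R. Zhang, and G.-L. Long, Entropy \textbf{27}, 332 (2025).
\bibitem{Lin} J. Lin and N. L\"utkenhaus, Phys. Rev. A \textbf{98}, 042332 (2018).
\bibitem{Maurer} U. M. Maurer, IEEE Trans. Inf. Theory \textbf{39}, 733 (1993).
\bibitem{Bae} J. Bae and A. Ac\'in, Phys. Rev. A \textbf{75}, 012334 (2007).
\bibitem{AD} H.-W. Li, R.-Q. Wang, C.-M. Zhang, and Q.-Y. Cai, Quantum \textbf{7}, 1201 (2023); X. Liu, D. Luo, Z. Zhang, and K. Wei, arXiv:2304.03534 (2023).
\bibitem{CV} S. Pirandola, arXiv:2611.14044 (2026); M. Ishihara \emph{et al.}, arXiv:2611.17970 (2026); Twin-field quantum key distribution using Gaussian-modulated coherent states, arXiv:2612.09679 (2026).
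\bibitem{SBE} S. Sun, D. Bhatti, and D. Elkouss, Existence of bound secrecy in quantum key distribution, arXiv:2611.37185 (2026).
\bibitem{MS} A. Mishra and A. Senthilkumar, Exact limits of classical key distillation for Bell-diagonal states, arXiv:2612.06566 (2026).
\bibitem{Shi} Z. Shi, X. Ling, Q. Gu, Z. Du, and X. Ma, Tight error tolerance thresholds for quantum key distribution, arXiv:2612.15380 (2026).
\bibitem{Sun} S. Sun, K. Goodenough, D. Bhatti, K. Azuma, and D. Elkouss, Phys. Rev. A \textbf{112}, 052602 (2025).
\bibitem{Mermin} N. D. Mermin, Phys. Rev. Lett. \textbf{65}, 1838 (1990).
\bibitem{HZ} M. Hillery and M. S. Zubairy, Phys. Rev. Lett. \textbf{96}, 050503 (2006).
\bibitem{AMG} A. Ac\'in, L. Masanes, and N. Gisin, Phys. Rev. Lett. \textbf{91}, 167901 (2003).
\bibitem{TLR} E. Y.-Z. Tan, C. C.-W. Lim, and R. Renner, Phys. Rev. Lett. \textbf{124}, 020502 (2020).
\bibitem{GGK} A. Gohari, O. G\"unl\"u, and G. Kramer, IEEE Trans. Inf. Theory \textbf{66}, 6303 (2020).
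\bibitem{CKR} M. Christandl, R. K\"onig, and R. Renner, Phys. Rev. Lett. \textbf{102}, 020504 (2009); S. Nahar \emph{et al.}, PRX Quantum \textbf{5}, 040315 (2024).
\bibitem{FR} O. Fawzi and R. Renner, Commun. Math. Phys. \textbf{340}, 575 (2015).
\bibitem{INCUM} G.-L. Long and H. Zhang, Sci. Bull. \textbf{66}, 1267 (2021).
\bibitem{TCR} M. Tomamichel, R. Colbeck, and R. Renner, IEEE Trans. Inf. Theory \textbf{55}, 5840 (2009).
\bibitem{DR} N. Datta and R. Renner, IEEE Trans. Inf. Theory \textbf{55}, 2807 (2009).
\bibitem{LHL} M. Tomamichel, C. Schaffner, A. Smith, and R. Renner, IEEE Trans. Inf. Theory \textbf{57}, 5524 (2011).
\bibitem{FC} C. A. Fuchs and C. M. Caves, Open Syst. Inf. Dyn. \textbf{3}, 345 (1995).
\bibitem{Aud} K. M. R. Audenaert \emph{et al.}, Phys. Rev. Lett. \textbf{98}, 160501 (2007).
\bibitem{CLL} M. Curty, M. Lewenstein, and N. L\"utkenhaus, Phys. Rev. Lett. \textbf{92}, 217903 (2004).
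\end{thebibliography}

\end{document}
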